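\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liesl}{\mathfrak{sl}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

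\title{Elliptic orbifold lines and the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milanov proved that the total descendant potentials of the elliptic orbifold lines $\PP^1_{3,3,3}$, $\PP^1_{2,4,4}$ and $\PP^1_{2,3,6}$ satisfy a system of Hirota quadratic equations. We prove a converse and we find the solution explicitly. When the descendants of the unit are set to zero, the Hirota equations and the string equation have, up to a factor, only one solution with non-zero constant term. A Fourier transform of this solution is obtained from a vector of theta functions by the action of a single loop in $\mathrm{SL}_3$, $\mathrm{SL}_4$ or $\mathrm{SL}_6$, in the basic representation of type $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$. The entries of the loop are Laplace transforms of theta and Appell--Lerch series. This gives a closed formula for the potential in all genera and with all descendant insertions.
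\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Gromov--Witten (GW) theory of a point is solved in three steps. The generating function is a tau-function of the KdV hierarchy \cite{Wi,Ko}. Up to a factor, it is the only one that satisfies the string equation. Finally, the corresponding point of Sato's Grassmannian \cite{Sa} is known: by Kac and Schwarz \cite{KS}, it is spanned by asymptotic expansions of Airy integrals. The first step only places the potential in an infinite-dimensional family. The other two determine it.

For other theories the first step often takes the form of Hirota quadratic equations (HQEs). Such equations were obtained by Givental and Milanov \cite{GM} for simple singularities and by Milanov, Shen and Tseng \cite{MST} for Fano orbifold lines. In both cases they are Kac--Wakimoto hierarchies \cite{KW}. Recently Milanov \cite{Mi} constructed HQEs for $\PP^1_{3,3,3}$, $\PP^1_{2,4,4}$ and $\PP^1_{2,3,6}$, and proved that the total descendant potential satisfies them. His bilinear operator is a sum over an infinite root system, and its solutions are not described in \cite{Mi}. Even the statement that the constant function is a solution is left there as a numerical observation. The goal of this paper is to carry out the second and the third steps for these orbifolds.

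Our argument has three ingredients. The first is a Fourier series over the integer values of the variable dual to the unit. Series of this kind appear as non-perturbative partition functions \cite{EM}, and the Gaussian weight that we use is present in \cite{MST}. The transform turns Milanov's equations into a toroidal extension of a Kac--Wakimoto hierarchy. Such extensions were introduced by Billig \cite{Bi} and by Iohara, Saito and Wakimoto \cite{ISW}, and the symmetries in Section \ref{sec:sym} are modelled on theirs (see also \cite{IT,BKi}). An interpretation of the bilinear operator as a Casimir operator is announced in \cite{Mi}. The second ingredient is a Laplace transform of the sections of a local system on a punctured elliptic curve. It is suggested by the Fourier transform of Laumon and Rothstein \cite{La,Ro}, whose results we do not need. The third is a rigidity theorem, which we prove by computing the sections of certain vector bundles on the elliptic curve.

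The GW invariants of the three orbifolds are known to be quasi-modular and recursively computable \cite{MR,KrS}, and in genera $0$ and $1$ the primary potentials of $\PP^1_{3,3,3}$ were found in \cite{ST}. The closest earlier formulas in all genera that we know are the trace formulas of Okounkov and Pandharipande \cite{OP} for an elliptic curve, and those of Eskin and Okounkov \cite{EO} and Engel \cite{En} for the Hurwitz numbers of elliptic orbifolds. Fractional powers of theta functions already occur in \cite{EO,En}.

We use Milanov's theorem and do not reprove it. For this reason the fourth elliptic orbifold line $\PP^1_{2,2,2,2}$ is not treated.

\subsection{Elliptic orbifold lines}

Let $a=(a_1,a_2,a_3)$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Put $l=a_3$, $\zeta=e^{2\pi\ii/l}$ and $N=a_1+a_2+a_3-1$. In all three cases
\begin{equation}\label{N}
N/12=1-1/l .
\end{equation}
The orbifold cohomology of $\PP^1_a$ has a basis consisting of $\phi_{0,0}=1$, the point class $\phi_{0,1}=P$, and the twisted classes $\phi_{j,p}$, where $1\le j\le 3$ and $0<p<a_j$. With $a_0=1$, the degree of $\phi_{j,p}$ is $p/a_j$. The total descendant potential is
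\[
\D=\exp\sum_{g,n,d}\hbar^{g-1}\frac{Q^d}{n!}\langle \mathbf t(\psi_1),\dots,\mathbf t(\psi_n)\rangle_{g,n,d},
\qquad \mathbf t(\psi)=\sum t_{k,j,p}\,\phi_{j,p}\psi^k .
\]
We give $t_{k,j,p}$ the \emph{weight} $k+p/a_j$, and we call it a \emph{twisted variable} if $j\ge1$. A correlator vanishes unless its total weight is $2g-2+n$, so we lose nothing by setting $\hbar=1$. The sums over $d$ converge for $|Q|<1$ (see \cite[\S1.4]{Mi}), and we fix $Q\in(0,1)$. Put
\[
x=t_{0,0,0},\qquad z_k=\frac{t_{k-1,0,1}}{k!}\quad(k\ge1),\qquad
y(\lambda)=\sum_{k\ge1}z_k\lambda^k,\qquad
s(\lambda)=\lambda-\sum_{k\ge1}t_{k,0,0}\frac{\lambda^k}{k!}.
\]
Let $\mathcal F$ be the ring of formal power series in the $z_k$ and the twisted variables, with coefficients in $\CC[x]$. Let $\D^\circ\in\mathcal F$ be the restriction of $\D$ to $t_{k,0,0}=0$ $(k\geq1)$.

We need the following facts from \cite[\S2]{Mi}. The ring $K=K^0(\PP^1_a)$ is generated by line bundles $\mathsf L_j$ of degree $1/a_j$. There are ring homomorphisms $\chi_{j,p}:K\to\CC$ with $\chi_{j,p}(\mathsf L_i)=e^{-2\pi\ii p\delta_{ij}/a_j}$. Let $(\ |\ )$ be the symmetrized Euler form and let $\tau$ be multiplication by the tangent bundle. The radical of $(\ |\ )$ has a basis $\mathsf L_3^l-1$, $\delta$, for which $(\rk,\deg)$ equals $(0,1)$ and $(l,-l)$ respectively. The $\chi_{j,p}$ with $0<p<a_j$ vanish on the radical. The quotient $\overline K$ by the radical is the root lattice of type $E_{N-2}$, and $\tau$ acts on $\lieh=\overline K\otimes\CC$ with order $l$ and without non-zero fixed vectors. The Euler form is
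\begin{equation}\label{euler}
\chi(\alpha^\vee\otimes\beta)=\rk\alpha\deg\beta-\rk\beta\deg\alpha+\big((1-\tau)^{-1}\alpha\,\big|\,\beta\big),
\end{equation}
where the last term is computed in $\lieh$. Let $\Phi_\perp\subset K$ be the set of representatives of the roots of $\overline K$ chosen in \cite{Mi}.

\subsection{The Hirota quadratic equations}

Write $(c)_k=c(c+1)\cdots(c+k-1)$. For $\alpha\in K$ define
\begin{align*}
\Gamma^\alpha_\perp(\lambda)&=\exp\Big(\sum\frac{\chi_{j,-p}(\alpha)\,\lambda^{k+p/a_j}}{a_j\,(p/a_j)_{k+1}}\,t_{k,j,p}\Big)
\exp\Big(-\sum\frac{\chi_{j,p}(\alpha)\,(p/a_j)_k}{\lambda^{k+p/a_j}}\,\frac{\partial}{\partial t_{k,j,p}}\Big),\\
\Gamma^\alpha(\lambda)&=e^{(2\pi\ii\deg\alpha-\rk\alpha\,\log Q)x+\rk\alpha\; y(\lambda)}\;e^{-\rk\alpha\;\partial_x}\;\Gamma^\alpha_\perp(\lambda),
\end{align*}
where the sums run over the twisted variables. Let $\phi_\alpha(\lambda)$ be the $\lambda$-derivative of the sum of the two exponents in $\Gamma_\perp^\alpha$. It extends linearly to $\alpha\in\lieh$. For dual bases $h_i,h^i$ of $\lieh$ put
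\[
L(\lambda)=\sum_{m\in\ZZ}L_m\lambda^{-m-2}=\frac12\sum_i:\!\phi_{h_i}(\lambda)\phi_{h^i}(\lambda)\!:+\frac{N}{24\lambda^2}.
\]
Then $L_0-N/24$ measures the weight in the twisted variables, and $[L_{-1},t_{k,j,p}]=t_{k+1,j,p}$ for $j\geq1$. The string equation, which $\D^\circ$ satisfies, reads
\begin{equation}\label{string}
\partial_xF=\Big(xz_1+\sum_{k\ge1}(k+1)z_{k+1}\partial_{z_k}+L_{-1}\Big)F .
\end{equation}

For an operator or a variable $A$ we write $A'=A\otimes1$, $A''=1\otimes A$ and $\Delta A=A'-A''$. A dot denotes the total derivative in $\lambda$. Put
\[
b_\alpha=l^{-2}e^{-2\pi\ii\rk\alpha\deg\alpha}\prod_{k=1}^{l-1}(1-\zeta^k)^{(\tau^k\alpha|\alpha)}.
\]
In the factorized form of \cite[\S1.4]{Mi}, the bilinear operator is
\begin{align*}
\Omega_{\rm aff}(\lambda)&=\Big(\sum_{n\in\ZZ}Q^{n^2l^2}\,\Gamma^{n\delta}\otimes\Gamma^{-n\delta}\Big)\,\Omega_{\rm fin}(\lambda),\\
\Omega_{\rm fin}(\lambda)&=\sum_{\alpha\in\Phi_\perp}\frac{b_\alpha Q^{(\rk\alpha)^2}}{\lambda^2}\,\Gamma^\alpha\otimes\Gamma^{-\alpha}
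+\sum_i\phi_{h_i}\otimes\phi_{h^i}-L'-L''
-\Delta\dot y\;\Delta\Big(\frac x\lambda+\sum_{k\ge1}\frac{\partial_{z_k}}{\lambda^{k+1}}\Big).
\end{align*}
The last term comes from \cite[Appendix A]{Mi}. The terms that we have omitted vanish under the restriction $t'_{k,0,0}=t''_{k,0,0}$ $(k\ge1)$ imposed there.

We call a series \emph{regular} if it contains only non-negative integer powers of $\lambda$. We say that $F\in\mathcal F$ \emph{satisfies the HQEs} if $\Omega_{\rm aff}(\lambda)(F\otimes F)|_{x'-x''=m}$ is regular for every $m\in\ZZ$.

\begin{theorem}[Milanov {\cite[Theorem 1.4]{Mi}}]\label{thm:M}
The series $\D^\circ$ satisfies the HQEs.
\end{theorem}

\subsection{Theta functions and an explicit loop}

Let $v_m$ $(m\in\ZZ/l)$ be the standard basis of $\CC^l$, and put $Cv_m=\zeta^mv_m$ and $Sv_m=v_{m-1}$. Let $V$ be the tensor product of $\CC^l$ with the polynomial ring in the twisted variables. On $V$ we have the fields
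\begin{gather}
X_\alpha(\lambda)=\lambda^{-1}U_\alpha\Gamma^\alpha_\perp(\lambda),\qquad U_\alpha=C^{\,l\deg\alpha}S^{-\rk\alpha},\notag\\
J_A(\lambda)=\sum_{\alpha\in\Phi_\perp}b_\alpha\tr(AU_{-\alpha})\,X_\alpha(\lambda),\qquad A\in\liesl_l.\label{JA}
\end{gather}
We will see that the $J_A$ are level one currents of $\liesl_l$.

Let $z$ be a complex variable, and put $z_0=z$ and $z(\lambda)=z+y(\lambda)$. Define
\[
\theta(z)=\sum_{m\in\ZZ}Q^{m^2/2}e^{mz}v_m,\qquad
\widetilde F=\sum_{m\in\ZZ}Q^{m^2/2}e^{mz}\,v_m\otimes F|_{x=m}.
\]
We call $\widetilde F$ the \emph{theta transform} of $F$. It is obtained by replacing each $x^n$ by $\partial_z^n\theta(z)$, and it determines $F$.

Put $\omega_1=2\pi\ii/l$, $\omega_2=\log Q$ and $\Lambda=\ZZ\omega_1+\ZZ\omega_2$. Then
\begin{equation}\label{theta-per}
\theta(z+\omega_1)=C\theta(z),\qquad\theta(z+\omega_2)=Q^{-1/2}e^{-z}S\theta(z).
\end{equation}
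The components of $\theta$ form a basis of sections of a line bundle of degree $l\ge3$ on $\CC/l\Lambda$, so they embed this curve in $\PP^{l-1}$. In particular $\theta$ and $\theta_z$ are linearly independent at every point. Here and below, the subscripts $z$ and $\lambda$ on a function denote partial derivatives. We also need the odd theta function and a matrix of Appell--Lerch series:
\begin{align*}
\vartheta(u)&=\frac{e^{lu/2}-e^{-lu/2}}{l}\prod_{n\ge1}\frac{(1-Q^{ln}e^{lu})(1-Q^{ln}e^{-lu})}{(1-Q^{ln})^2},\\
\mathsf A(z,u)\,v_r&=\sum_{n\in\ZZ}Q^{n^2/2+nr}e^{nz}\,\frac{l\,e^{(n+r)u}}{Q^{ln}e^{lu}-1}\,v_{n+r},\qquad 0\le r<l .
\end{align*}
Note that $\vartheta=u+O(u^3)$ and $\mathsf A=u^{-1}\mathrm{Id}+O(1)$. For $f$ meromorphic at $u=0$ put
\[
\mathcal I[f]=\frac{\lambda^{-1/l}}{\Gamma(1-1/l)}\int_0^\infty e^{-\lambda u}\,\vartheta(u)^{-1/l}f(u)\,du .
\]
All Laplace integrals in this paper are formal: we expand at $u=0$ and replace $u^c$ by $\Gamma(c+1)\lambda^{-c-1}$. Thus $\mathcal I[f]$ is a Laurent series in $\lambda^{-1}$.

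Choose a disc $\DD\subset\CC$ and a holomorphic row vector $\theta^*(z)$ on $\DD$ with $\theta^*\theta=1$. The loop that solves the theory is
\begin{equation}\label{g}
g(z,\lambda)=\lambda\,\mathcal I[\theta(z+u)]\,\theta^*(z)-\frac1l\,\mathcal I[\mathsf A(z,u)]\,\big(1-\theta(z)\theta^*(z)\big).
\end{equation}
Since $\Gamma(-1/l)=-l\,\Gamma(1-1/l)$, it has the form $g=1+g_1(z)\lambda^{-1}+\cdots$.

\subsection{Main results}

Our first result turns Theorem \ref{thm:M} into a characterization of the potential.

\begin{theorem}\label{thm:unique}
A series $F\in\mathcal F$ with $F(0)\ne0$ satisfies the HQEs and the string equation \eqref{string} if and only if it is a constant multiple of $\D^\circ$.
\end{theorem}

No homogeneity or genus expansion is assumed, and no GW invariant is used as an initial condition. The theorem is stated for $\D^\circ$ because the HQEs contain no flows in the descendants of the unit. Our second result gives the solution, and it includes those variables. Put
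\begin{equation}\label{Ygamma}
Y=\log g,\qquad\gamma=\int_0^1(1-r)\tr\big(Y_\lambda\,e^{-r\ad Y}(Y_z)\big)\,dr .
\end{equation}

\begin{theorem}\label{thm:formula}
a) We have $\det g=1$. There are series $\mathsf p(u)\in u^{-1}+u\CC[[u]]$ and $\kappa(z,\lambda)\in\lambda^{-2}\mathcal O(\DD)[[\lambda^{-1}]]$ such that
\begin{equation}\label{kappa}
\lambda^{-1}g^{-1}\partial_z(g\theta)+(\kappa_z-\gamma)\,\theta
=\int_0^\infty e^{-\lambda u}\Big(\mathsf p(u)\,\theta(z+u)-\frac{\theta(z)}u\Big)du ,
\end{equation}
and this equation determines $\mathsf p$ and $\kappa_z$. Moreover $\mathsf p(u)=u^{-1}+\sum_{k,g,d}\langle P\psi^k\rangle_{g,1,d}\,Q^du^{k+1}$.

b) For $z\in\DD$, the theta transform of the total descendant potential of $\PP^1_a$ is
\begin{equation}\label{main}
\widetilde\D=\frac{\D(0)}{(1-t_{1,0,0})^{N/24}}\,
\exp\Big(\Res\Big[\kappa\big(z(\lambda),s(\lambda)\big)\,\dot s(\lambda)+J_{Y(z(\lambda),s(\lambda))}(\lambda)\Big]d\lambda\Big)\,\theta(z).
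\end{equation}
\end{theorem}

In \eqref{main} the substitutions are expanded in powers of $z_k$ and $t_{k,0,0}$ $(k\ge1)$, and $\Res$ is the coefficient of $\lambda^{-1}$. The exponent raises the weight, so each coefficient of \eqref{main} is a finite expression.

Equation \eqref{kappa} is solved without recursion. If we multiply it by a row vector that annihilates $\theta(z)$ but not $\theta_z(z)$, we obtain $\mathsf p$ as a quotient of two known series. Multiplying by $\theta^*$ then gives $\kappa_z$. The constant of integration in $\kappa$ does not affect \eqref{main}.

\begin{remark}
As a check, which is not used below, the coefficient of $\lambda^{-3}$ in \eqref{kappa} gives
\[
\sum_d\langle P\rangle_{1,1,d}Q^d=-\frac1{24}+\sum_{n\ge1}\frac{Q^{ln}}{(1-Q^{ln})^2}.
\]
For $l=3$ this agrees with the genus one potential of \cite{ST}.
\end{remark}

\subsection{Structure of the paper}

In Section \ref{sec:lie} we identify $V$ with the basic representation of type $E^{(1)}_{N-2}$ and determine its grading. In Section \ref{sec:tor} we apply the theta transform to the HQEs and describe their solutions. In particular we prove that the constant function is one. In Section \ref{sec:string} the string equation becomes a quasi-periodicity condition on a family of Kac--Wakimoto tau-functions, and we find all such families. The two theorems are proved in Section \ref{sec:proofs}, where we also deduce linear constraints on $\D$.

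\section{The affine Lie algebra}\label{sec:lie}

\subsection{Twisted vertex operators}

The operators $U_\alpha$ and $\Gamma_\perp^\alpha$ depend only on the image of $\alpha$ in $\overline K$. The $U_\alpha$ form a projective representation of $\overline K$ with $U_{\tau\alpha}=U_\alpha$. Since \eqref{euler} is an integer,
\[
U_\alpha U_\beta=e^{2\pi\ii((1-\tau)^{-1}\alpha|\beta)}\,U_\beta U_\alpha .
\]
By \cite[\S2.5]{Mi} we have
\begin{equation}\label{ope}
\Gamma_\perp^\alpha(\lambda)\Gamma_\perp^\beta(\mu)=\prod_{k=0}^{l-1}\big(1-\zeta^k(\mu/\lambda)^{1/l}\big)^{(\tau^k\alpha|\beta)}:\!\Gamma_\perp^\alpha(\lambda)\Gamma_\perp^\beta(\mu)\!:\,,
\end{equation}
that is, the $\phi_h$ are the $\tau$-twisted Heisenberg currents of $\lieh$. These properties are the hypotheses of the twisted vertex operator construction. Its conclusion is as follows.

\begin{theorem}[Kac--Peterson \cite{KP}, Lepowsky \cite{Le}; see {\cite[\S4]{BK}}]
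There is a simple Lie algebra $\lieg=\lieh\oplus\bigoplus_{\alpha\in\Phi_\perp}\CC x_\alpha$ of type $E_{N-2}$, with invariant form extending $(\ |\ )$, and an automorphism $\sigma$ with $\sigma|_\lieh=\tau$ and $\sigma x_\alpha=x_{\tau\alpha}$, such that the following holds. Define $J$ linearly on $\lieg$ by $J_h=\phi_h$ and $J_{x_\alpha}=X_\alpha$. For $n\in\frac1l\ZZ$ let $\lieg_n=\ker(\sigma-e^{-2\pi\ii n})$. For a loop $B\in\bigoplus_n\lieg_n\lambda^n$ put $\widehat B=\Res J_{B(\lambda)}(\lambda)d\lambda$. Then
\begin{equation}\label{comm}
[\widehat B,J_A(\lambda)]=J_{[B(\lambda),A]}(\lambda)+(\dot B(\lambda)|A),\qquad
[\widehat B,L(\lambda)]=J_{\dot B(\lambda)}(\lambda),
\end{equation}
and $V$ is an integrable module of level one over the resulting affine Lie algebra.
\end{theorem}

The double pole in \eqref{ope} shows that $(x_\alpha|x_{-\alpha})=1/b_\alpha$. Write $V=\bigoplus_wV_w$ for the decomposition by weight, so that $V_0=\CC^l$. A loop $A\lambda^{-w}$ raises the weight by $w$. For $w>0$, the loops with $A\in\lieh\cap\lieg_{-w}$ act as multiplication by the linear forms of weight $w$ in the twisted variables.

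\begin{lemma}\label{le:grading}
a) The affine algebra is of type $E^{(1)}_{N-2}$ and $V$ is its basic module. The Chevalley generator $\mathsf f_*$ of the branch node raises the weight by $1/l$, and the other $\mathsf f_i$ preserve it.

b) We have $\lieg_0=\lies\oplus\lies^\perp$, where $\lies^\perp\cong\liesl_{a_1}\oplus\liesl_{a_2}$ annihilates $V_0$, and the action on $V_0$ identifies $\lies$ with $\liesl_l$. For $A\in\lies$ the current $J_A$ is given by \eqref{JA}.

c) Conjugation by $C$ and $S$ induces automorphisms $\Ad_C$ and $\Ad_S$ of $\lieg$ that commute with $\sigma$. They fix $\lieh$ and multiply each $x_\alpha$ by $l$-th roots of unity that are not both equal to $1$.

d) For $0<j<l$ we have $\lieg_{-j/l}\cong M_j\otimes\bigwedge^k\CC^l$ with $k\in\{j,l-j\}$. Here $M_j$ is an irreducible $\lies^\perp$-module, and the sequence $(\dim M_j)$ is $(9,9)$, $(8,6,8)$ or $(6,3,2,3,6)$ for $l=3,4,6$ respectively.
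\end{lemma}

\begin{proof}
The algebra $\lieg_0$ is spanned by the projections of the $x_\alpha$, which act on $V_0$ as the $U_\alpha$. The roots $1$ and $\mathsf L_3^k-1$ $(0<k<l)$ give the matrices $S^{-1}$ and $C^k$, which generate $\liesl_l$. The Heisenberg algebra acts irreducibly on the polynomial ring, so $V$ is irreducible.

The automorphism $\sigma$ has order $l$. It is inner, because $E_7$ and $E_8$ have no outer automorphisms and $l$ is odd for $E_6$. By \cite[Theorems 8.5 and 8.6]{Kac}, the affine algebra is of type $E_{N-2}^{(1)}$, and $\mathsf f_i$ raises the weight by $s_i/l$ for integers $s_i\ge0$ with $\sum n_is_i=l$. Here the $n_i$ are the marks of the diagram. The highest weight of $V$ has level one, so we may label its node by $0$.

The image of $[\lieg_0,\lieg_0]$ in $\operatorname{End}V_0$ is $\liesl_l$. Hence the component of $0$ in the subdiagram $\{i:s_i=0\}$ is of type $A_{l-1}$. The leg of the diagram that ends at $0$ has exactly $l-1$ nodes apart from the branch node, so $s_*\ge1$. As $n_*=l$, we get $s_*=1$ and $s_i=0$ for $i\ne*$. This proves a) and the decomposition in b).

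The ideal $\lies$ is generated by Chevalley generators, so $(A|B)=\tr AB$ on $\lies$. An element $A\in\lies$ has no component in $\lieh$. Hence $A=\sum b_\alpha(A|x_{-\alpha})x_\alpha$. Projecting $x_{-\alpha}$ to $\lies$ gives $(A|x_{-\alpha})=\tr(AU_{-\alpha})$, which proves \eqref{JA}.

Conjugation by $C$ and $S$ fixes $\phi_h$ and rescales $X_\alpha$ by the same factors as $U_\alpha$. Since $U_\alpha$ is invertible and lies in $\liesl_l$, it is not a scalar, so it does not commute with both $C$ and $S$. This proves c). Part d) restates the standard branching rules
\begin{align*}
E_6&=\lieg_0+(3,3,3)+(\bar3,\bar3,\bar3),\\
E_7&=\lieg_0+(2,4,4)+(1,6,6)+(2,\bar4,\bar4),\\
E_8&=\lieg_0+(2,3,6)+(1,\bar3,15)+(2,1,20)+(1,3,\overline{15})+(2,\bar3,\bar6).\qedhere
\end{align*}
\end{proof}

\subsection{Highest weight vectors}

Let $v\in V_0$ be non-zero. Choose a linear form $v^*$ on $V_0$ with $v^*(v)=1$ and extend it by zero to the other $V_w$. Put
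\[
\rho=vv^*-\tfrac1l\in\lies,\qquad \mathsf d=L_0+\tfrac N{24}-\widehat\rho .
\]
For $w>0$, let $T_w(v)\subset V_w$ and $\lieu_w(v)\subset\lieg_{-w}$ be the image and the kernel of the map $A\mapsto\widehat{A\lambda^{-w}}\,v$. Their dimensions do not depend on $v$, because $\mathrm{SL}_l$ acts transitively on $V_0\setminus\{0\}$.

\begin{lemma}\label{le:v}
a) The operator $\mathsf d$ is diagonalizable with eigenvalues in $\ZZ_{\ge0}$, and $\ker\mathsf d=\CC v$.

b) We have $\lieu_w(v)=0$ for $w>1$, and $\lieu_1(v)=\{A\in\lies: Av=0,\ A\CC^l\subset\CC v\}$. For $0<j<l$ we have $\lieg_{-j/l}/\lieu_{j/l}(v)=M_j\otimes\bigwedge^k(\CC^l/\CC v)$.

c) We have $L_{-1}v=\widehat{\rho\lambda^{-1}}\,v$.
\end{lemma}

\begin{proof}
After conjugating the Chevalley generators by $\mathrm{SL}_l$, we may assume that $v$ is the highest weight vector and that $\rho$ is the fundamental coweight of $\lies$ at the node $0$.

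a) By \eqref{N} we have $\mathsf dv=0$. For $i\ne*$ we have $[\mathsf d,\mathsf f_i]=\delta_{i0}\mathsf f_i$. The loop $\rho\lambda^{-1}$ belongs to the first negative imaginary root and has $\mathsf d$-degree one, which forces $[\mathsf d,\mathsf f_*]=0$. So $\mathsf d$ is the homogeneous grading of the basic module.

b) The stabilizer of $\CC v$ is the maximal parabolic subalgebra at the node $0$. Hence $\lieu_w(v)\lambda^{-w}$ is the part of $\lieg_{-w}\lambda^{-w}$ that commutes with $\mathsf d$. For $w=1$ this means $[\rho,A]=A$, which is the stated condition. In general it is spanned by the negative root vectors of the finite system $E_{N-2}$ in which the branch root has coefficient $-lw$. In the highest root this coefficient is $l$. So $\lieu_w(v)\ne0$ exactly when $w\le1$.

For $w=j/l<1$ the subspace $\lieu_w(v)$ is proper, since there is a twisted variable of weight $w$. It is invariant under $\lies^\perp$ and under the stabilizer of $\CC v$ in $\lies$. The only proper non-zero subspace with this property is $M_j\otimes(v\wedge\bigwedge^{k-1}\CC^l)$.

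c) Let $R=L_{-1}-\widehat{\rho\lambda^{-1}}$. Write the generator $\mathsf e_i$ as $\widehat{A\lambda^n}$, with $n\in\{0,1/l\}$ and $[\rho,A]=cA$. By the proof of a) we have $n+c=\delta_{i0}$. By \eqref{comm},
\[
\mathsf e_iRv=(n+c)\,\widehat{A\lambda^{n-1}}\,v .
\]
This vanishes for $i\ne0$. It vanishes for $i=0$ as well, because then $n=0$ and $A\in\lieu_1(v)$. So $Rv$ is a singular vector of weight one in an irreducible module, and it must be zero.
\end{proof}

\subsection{The Kac--Wakimoto operator}

Let $A_i,A^i$ be dual bases of $\lieg$ and put
\[
\Omega(\lambda)=\sum_{n\in\ZZ}\Omega_n\lambda^{-n-2}=\sum_iJ_{A_i}\otimes J_{A^i}-L'-L''
=\sum_{\alpha}b_\alpha X_\alpha\otimes X_{-\alpha}+\sum_i\phi_{h_i}\otimes\phi_{h^i}-L'-L''.
\]
The Kac--Wakimoto hierarchy is the equation $\Omega_0(Z\otimes Z)=0$. For two loops $B_1$ and $B_2$, formula \eqref{comm} gives
\begin{equation}\label{cas}
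[\widehat B_1\otimes1+1\otimes\widehat B_2,\Omega(\lambda)]=\sum_iJ_{[B_1-B_2,A_i]}\otimes J_{A^i}-\Delta J_{\dot B_1-\dot B_2}.
\end{equation}
In particular, $\Omega(\lambda)$ commutes with the diagonal action of the affine algebra.

\begin{lemma}\label{le:cas}
a) The series $\Omega(\lambda)(v\otimes v)$ is regular.

b) For every $\eta\in V$ we have $(1\otimes v^*)\,\Omega_0(\eta\otimes v)=-\mathsf d\eta$.

c) If $\eta\in V_w$ with $w>0$ and $\Omega_0(\eta\otimes v+v\otimes\eta)=0$, then $\eta\in T_w(v)$.
\end{lemma}

\begin{proof}
a) The operators $\Omega_n$ with $n>0$ lower the weight, so they annihilate $v\otimes v$. On $V_0\otimes V_0$ the operator $\Omega_0$ is the flip minus $1/l+N/12$, and it annihilates $v\otimes v$ by \eqref{N}. The vector $\Omega_{-1}(v\otimes v)$ has total $\mathsf d$-degree one and is invariant under the finite-dimensional algebra generated by $\mathsf e_i,\mathsf f_i$ $(i\ne0)$. The $\mathsf d$-degree one part of $V\otimes V$ is a sum of two adjoint representations of this algebra, so the vector is zero.

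b) Only the zero modes contribute, and $v^*(\widehat Av)=(\rho|A)$ for $A\in\lieg_0$. So the left side is $(\widehat\rho-L_0-N/24)\eta$.

c) Since $v^*(\eta)=0$, the Virasoro terms do not contribute to $(1\otimes v^*)\Omega_0(v\otimes\eta)$, and this vector lies in $T_w(v)$. By b) we get $\mathsf d\eta\in T_w(v)$. The operator $\mathsf d$ is invertible on the finite-dimensional space $V_w$ and preserves $T_w(v)$.
\end{proof}

\section{Solutions of the Hirota quadratic equations}\label{sec:tor}

\subsection{The theta transform of the HQEs}

Let $\mathcal V$ be the completion of $\mathcal O(\DD)[z_1,z_2,\dots]\otimes V$ with respect to the weight. Recall that $z_k$ has weight $k$. In the tensor square of $\mathcal V$ we allow coefficients holomorphic on $\DD\times\DD$. For $Z\in\mathcal V$, let $Z_0$ be its part of weight zero and let $Z^\flat$ be its restriction to $z_1=z_2=\dots=0$. Put
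\[
\beta(\lambda)=\sum_{k\ge0}\lambda^{-k-1}\partial_{z_k},\qquad
\Omega_{\rm tor}(\lambda)=\Omega(\lambda)-\Delta\dot y(\lambda)\,\Delta\beta(\lambda).
\]
Let $\ev$ be the substitution $z''=z$, $z'=z-\Delta y(\lambda)$, performed by Taylor expansion. It makes $z'(\lambda)$ equal to $z''(\lambda)$, and it introduces only non-negative powers of $\lambda$. Let $\mathcal S$ be the space of all $\Xi$ in the tensor square such that $\ev\Omega_{\rm tor}(\lambda)\Xi$ is regular.

If $\lambda$ is given weight $-1$, then $\ev$ and $\Omega_{\rm tor}$ are homogeneous. So $\Xi$ lies in $\mathcal S$ if and only if its homogeneous components do. On a homogeneous element only finitely many negative powers of $\lambda$ occur, which justifies the products of series below.

\begin{proposition}\label{prop:transform}
A series $F\in\mathcal F$ satisfies the HQEs if and only if $\widetilde F\otimes\widetilde F\in\mathcal S$.
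\end{proposition}

\begin{proof}
The theta transform also converges on products of polynomials and exponentials in $x$. From the definition,
\[
\widetilde{xF}=\partial_z\widetilde F,\qquad
\widetilde{\Gamma^\alpha F}=Q^{-(\rk\alpha)^2/2}\,e^{\rk\alpha\;z(\lambda)}\,\lambda X_\alpha(\lambda)\widetilde F .
\]
Let $G(x',x'')=\Omega_{\rm fin}(\lambda)(F\otimes F)$ and let $\widetilde G$ be its transform in both variables. The factors $e^{\rk\alpha\,\Delta z(\lambda)}$ become $1$ under $\ev$, so $\ev\widetilde G=\ev\Omega_{\rm tor}(\widetilde F\otimes\widetilde F)$.

Fix $m',m''\in\ZZ$. The coefficient of $e^{(m'+m'')z}\,v_{m'}\otimes v_{m''}$ in $\ev\widetilde G$ comes from the pairs $(m'-nl,m''+nl)$. It equals
\[
Q^{(m'^2+m''^2)/2}\,e^{-m'\Delta y}\sum_{n\in\ZZ}Q^{n^2l^2-nl(m'-m'')}\,e^{nl\Delta y}\,G(m'-nl,m''+nl).
\]
The sum is the value of $\Omega_{\rm aff}(\lambda)(F\otimes F)$ at $(x',x'')=(m',m'')$, and the factor in front does not affect regularity. Finally, for fixed $x'-x''\in\ZZ$ the coefficients of $\Omega_{\rm aff}(\lambda)(F\otimes F)$ are polynomials in $x''$. So it is enough to test regularity at $x''\in\ZZ$.
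\end{proof}

\subsection{Symmetries}\label{sec:sym}

Consider series
\[
B(z,\lambda)=\sum_{w\in\frac1l\ZZ_{\ge0}}B_w(z)\lambda^{-w},\qquad
\kappa(z,\lambda)=\sum_{w\in\ZZ_{\ge0}}\kappa_w(z)\lambda^{-w-1},
\]
where $B_w:\DD\to\lieg_{-w}$ and $\kappa_w:\DD\to\CC$ are holomorphic. We call such a series \emph{positive} if its term with $w=0$ vanishes. Define an operator on $\mathcal V$ by
\[
\mathbf G(B,\kappa)=\Res\big[J_{B(z(\lambda),\lambda)}(\lambda)+\kappa(z(\lambda),\lambda)\big]d\lambda .
\]
The terms with index $w$ raise the weight by $w$.

\begin{lemma}\label{le:sym}
For $\mathbf G=\mathbf G(B,\kappa)$, the operator $\mathbf G'+\mathbf G''$ preserves $\mathcal S$.
\end{lemma}

\begin{proof}
Put $\mathsf J=J_{B_z(z(\lambda),\lambda)}(\lambda)+\kappa_z(z(\lambda),\lambda)$. Write $\mathsf J=\mathsf J_++\mathsf J_-$, where $\mathsf J_-$ contains the negative powers of $\lambda$. Since $[\partial_{z_k},\mathbf G]=\Res\lambda^k\mathsf J\,d\lambda$, we have $[\beta(\lambda),\mathbf G]=\mathsf J_-$.

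Apply \eqref{cas} to $B_1=B(z'(\lambda),\lambda)$ and $B_2=B(z''(\lambda),\lambda)$. After the substitution $\ev$ we have $B_1=B_2$, $\dot B_1-\dot B_2=\Delta\dot y\cdot B_z$ and $\Delta\kappa_z=0$. Therefore
\[
\ev[\mathbf G'+\mathbf G'',\Omega_{\rm tor}]=\Delta\dot y\;\ev(-\Delta\mathsf J+\Delta\mathsf J_-)=-\Delta\dot y\;\ev\Delta\mathsf J_+ .
\]
The operator $\mathbf G$ contains no derivatives in the $z_k$, so
\[
\ev\Omega_{\rm tor}(\mathbf G'+\mathbf G'')\Xi=\ev(\mathbf G'+\mathbf G'')\cdot\ev(\Omega_{\rm tor}\Xi)+\Delta\dot y\;\ev(\Delta\mathsf J_+\,\Xi).
\]
Both terms are regular if $\Xi\in\mathcal S$.
\end{proof}

\begin{proposition}\label{prop:orbit}
Let $Z\in\mathcal V$ and suppose that $Z_0$ has no zeros in $\DD$. Then $Z\otimes Z\in\mathcal S$ if and only if
\[
Z=e^{\mathbf G(B,\kappa)}Z_0
\]
for some positive $B$ and $\kappa$. In this case one can take for $B$ any positive series with $Z^\flat=e^{\widehat B}Z_0$.
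\end{proposition}

\begin{proof}
A constant vector $v\in V_0$ satisfies $v\otimes v\in\mathcal S$ by Lemma \ref{le:cas} a). Near any point of $\DD$ we can write $Z_0=e^{B_0(z)}v=e^{\mathbf G(B_0,0)}v$ with $B_0$ holomorphic and $\lies$-valued. On each weight component $\mathbf G(B_0,0)$ is a holomorphic matrix, so its exponential converges locally uniformly. Membership in $\mathcal S$ is local in $z$, and Lemma \ref{le:sym} gives $Z_0\otimes Z_0\in\mathcal S$. A second application of the lemma proves the ``if'' part.

Conversely, let $Z\otimes Z\in\mathcal S$. Suppose that $Z-e^{\mathbf G(B,\kappa)}Z_0$ has lowest term $\eta$, of weight $w>0$. Then
\begin{equation}\label{lin}
\eta\otimes Z_0+Z_0\otimes\eta\in\mathcal S .
\end{equation}
We show that $\eta=\mathbf G(b\lambda^{-w},c\lambda^{-w-1})Z_0$ for some $b(z)$ and $c(z)$. Adding these terms to $B$ and $\kappa$ then gives the induction step. Every vector of this form satisfies \eqref{lin} by Lemma \ref{le:sym}, so we may subtract such vectors from $\eta$.

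First set $z_k'=z_k''=0$ for $k\ge1$ in \eqref{lin}. Lemma \ref{le:cas} c) gives $\eta^\flat(z)\in T_w(Z_0(z))$. These spaces have constant dimension, so $\eta^\flat=\widehat{b\lambda^{-w}}Z_0$ with $b$ holomorphic on $\DD$. We may therefore assume that $\eta^\flat=0$. If $B$ is prescribed as in the last assertion, then $\eta^\flat=0$ holds already and we take $b=0$.

Now let $\eta_n$ be the part of $\eta$ of lowest degree $n\ge1$ in $z_1,z_2,\dots$. In the regularity condition \eqref{lin} set $z_k''=0$ for $k\ge1$. Take the coefficient of $\lambda^{-2}$, and in it the terms of degree $n$ in the $z_k'$. With $v=Z_0(z)$ and $\mathsf N=\sum_kkz_k\partial_{z_k}$ we obtain
\[
\Omega_0(\eta_n\otimes v)-\mathsf N\eta_n\otimes v+\delta_{n1}\,v\otimes\mathsf N\eta_1=0 .
\]
By Lemma \ref{le:cas} b),
\[
(\mathsf d+\mathsf N)\,\eta_n=\delta_{n1}\,v^*(\mathsf N\eta_1)\,v .
\]
The operator $\mathsf d+\mathsf N$ is invertible in positive degree. If $n\ge2$, we get $\eta_n=0$, so that $\eta=0$. If $n=1$, we get that $\eta_1$ is a multiple of $v$. Then $w$ is an integer and $\eta_1=f(z)z_wZ_0$ for some $f\in\mathcal O(\DD)$. Subtracting $\mathbf G(0,c\lambda^{-w-1})Z_0$ with $c_z=f$ reduces this case to the previous one.
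\end{proof}

Since $\widetilde1=\theta$, the case $B=0$, $\kappa=0$ confirms the observation in \cite[\S1.4]{Mi}.

\begin{corollary}
The constant function $1$ satisfies the HQEs.
\end{corollary}

\section{Quasi-periodic families of tau-functions}\label{sec:string}

\begin{definition}
An \emph{admissible family} is an entire function $Z:\CC\to\prod_wV_w$ such that $Z_0=\theta$, $\Omega_0(Z(z)\otimes Z(z))=0$, and
\begin{equation}\label{adm}
Z(z+\omega_1)=CZ(z),\qquad e^{L_{-1}}Z(z+\omega_2)=Q^{-1/2}e^{-z}SZ(z).
\end{equation}
\end{definition}

\begin{lemma}\label{le:adm}
If $F\in\mathcal F$ satisfies the HQEs and \eqref{string}, and $F(0)=1$, then $\widetilde F^\flat$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{string}, the weight zero part of $F$ does not depend on $x$, so $\widetilde F_0=\theta$. The Kac--Wakimoto equation follows from Proposition \ref{prop:transform} by setting $z_k'=z''_k=0$ for $k\ge1$. On the same locus \eqref{string} gives $F|_{x=m+1}=e^{L_{-1}}F|_{x=m}$. Now \eqref{adm} follows from the definition of $\widetilde F$ by shifting $m$.
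\end{proof}

We first construct one admissible family, and then show that it is essentially the only one.

\subsection{The Laplace transform}

A loop $f\in\mathrm{SL}_l(\CC[[\lambda^{-1}]])$ with $f(\infty)=1$ acts on $\prod_wV_w$ by $\widehat f=\exp\widehat{\log f}$. This is a group action, because the central term in \eqref{comm} vanishes for such loops. By \eqref{comm}, conjugation by $e^{cL_{-1}}$ replaces $f(\lambda)$ by $f(\lambda-c)$. For $v$ and $\rho$ as in Lemma \ref{le:v}, we claim that
\begin{equation}\label{shift}
e^{cL_{-1}}\widehat f\,v=\widehat{f^{[c]}}\,v,\qquad f^{[c]}(\lambda)=f(\lambda-c)\,(1-c/\lambda)^{-\rho}.
\end{equation}
It is enough to consider $f=1$. By \eqref{comm} and Lemma \ref{le:v} c), both $L_{-1}$ and $\partial_c$ act on the right side as the loop $\rho/(\lambda-c)$. This proves \eqref{shift}.

For $v\ne0$ put $\mathcal H_v=\CC^l[\lambda]+\CC\lambda^{-1}v$. The $\CC[\lambda]$-module $f\mathcal H_v$ is the point of the affine Grassmannian that corresponds to $\widehat fv$, in the following sense.

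\begin{lemma}\label{le:lattice}
Let $f_1,f_2\in\mathrm{GL}_l(\CC[[\lambda^{-1}]])$ be equal to $1$ at infinity, and suppose that $f_1\mathcal H_v=f_2\mathcal H_v$. Then $\det f_1=\det f_2$. If this determinant is $1$, then $\widehat f_1v=\widehat f_2v$.
\end{lemma}

\begin{proof}
The loop $f=f_1^{-1}f_2$ preserves $\mathcal H_v$. Hence $fv=v$ and $(f-1)\CC^l\subset\CC\lambda^{-1}v$. So $f=1+A\lambda^{-1}=e^{A/\lambda}$ with $A\in\lieu_1(v)$.
\end{proof}

Let $\mathcal M(z)$ be the space of meromorphic functions $f:\CC\to\CC^l$ with poles only in $\Lambda$ such that
\[
f(u+\omega_1)=Cf(u),\qquad f(u+\omega_2)=Q^{-1/2}e^{-z-u}Sf(u).
\]
Put $W(z)=\mathcal I[\mathcal M(z)]\subset\CC^l((\lambda^{-1}))$.

\begin{lemma}\label{le:W}
For every choice of $\theta^*$ we have $W(z)=g(z,\lambda)\,\mathcal H_{\theta(z)}$.
\end{lemma}

\begin{proof}
Fourier expansion shows that the holomorphic elements of $\mathcal M(z)$ are the multiples of $\theta(z+u)$. Shifting $n$ in the definition of $\mathsf A$ shows that its columns lie in $\mathcal M(z)$.

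The function $\partial_u\log\vartheta$ has period $\omega_1$ and decreases by $l$ under $u\mapsto u+\omega_2$. Hence the operator $\nabla=\partial_u-\frac1l\partial_u\log\vartheta$ preserves $\mathcal M(z)$. Since $\vartheta^{-1/l}\nabla f=\partial_u(\vartheta^{-1/l}f)$, we have $\mathcal I[\nabla f]=\lambda\,\mathcal I[f]$. So $W(z)$ is a $\CC[\lambda]$-module. By \eqref{g} it contains $\lambda^{-1}g\theta$ and $g(\ker\theta^*)$, and therefore it contains $g\mathcal H_\theta$.

Conversely, any element of $W(z)$ can be made $O(\lambda^{-1})$ by subtracting an element of $g\,\CC^l[\lambda]$. It is then the transform of a function without poles, so it is a multiple of $\lambda^{-1}g\theta$.
\end{proof}

\begin{proposition}\label{prop:explicit}
We have $\det g=1$. The vector $Z^{\rm ell}(z)=\widehat{g(z,\cdot)}\,\theta(z)$ does not depend on $\theta^*$, and it is an admissible family.
\end{proposition}

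\begin{proof}
Using $SC=\zeta CS$ one checks that $\mathcal M(z+\omega_1)=C\mathcal M(z)$ and $\mathcal M(z+\omega_2)=e^{-u}S\mathcal M(z)$. We have
\[
\mathcal I[e^{-u}f](\lambda)=(1+1/\lambda)^{1/l}\,\mathcal I[f](\lambda+1),
\]
and the substitution $\lambda\mapsto\lambda+1$ takes $\mathcal H_\theta$ to $(1+1/\lambda)^{-\theta\theta^*}\mathcal H_\theta$. In the notation of \eqref{shift}, with $v=\theta(z)$ and $v^*=\theta^*(z)$, this gives
\begin{equation}\label{Wper}
W(z+\omega_1)=C\,g\,\mathcal H_{\theta(z)},\qquad W(z+\omega_2)=S\,g^{[-1]}\,\mathcal H_{\theta(z)}.
\end{equation}
By Lemmas \ref{le:lattice} and \ref{le:W}, $\det g$ does not depend on $\theta^*$, so it is entire in $z$. By \eqref{Wper} it has period $\omega_1$ and satisfies $\det g(z+\omega_2,\lambda)=\det g(z,\lambda+1)$.

Write $\det g=1+c_k\lambda^{-k}+c_{k+1}\lambda^{-k-1}+\cdots$ with $k\geq1$. Then $c_k$ is elliptic, hence constant, and $c_{k+1}(z+\omega_2)=c_{k+1}(z)-kc_k$. So $c_{k+1}$ is an affine function with period $\omega_1$. It is therefore constant, and $c_k=0$. By induction $\det g=1$.

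Now Lemma \ref{le:lattice} shows that $Z^{\rm ell}$ does not depend on $\theta^*$. Together with \eqref{theta-per}, \eqref{shift} and \eqref{Wper}, it also gives \eqref{adm}. The Kac--Wakimoto equation follows from Lemma \ref{le:cas} a), since $\Omega_0$ commutes with $\widehat g\otimes\widehat g$.
\end{proof}

We will need one fact about the first coefficient of $g$.

\begin{lemma}\label{le:g1}
We have $(\partial_zg_1)\,\theta\equiv\frac12\theta_{zz}$ modulo $\CC\theta$.
\end{lemma}

\begin{proof}
Put $\nu=-1/l$. By \eqref{g} we have $g_1\theta=(1+\nu)\theta_z$. Let $\wp$ be the Weierstrass function of $\Lambda$, and let $f=(\nabla^2-\nu(\nu-1)\wp(u))\,\theta(z+u)\in\mathcal M(z)$. Then
\[
\vartheta^\nu f=2\nu\,u^{\nu-1}\theta_z+u^\nu\big((2\nu+1)\theta_{zz}+c\,\theta\big)+O(u^{\nu+1})
\]
for some scalar $c$. Hence $\frac12\mathcal I[f]=\theta_z+\big((\nu+\frac12)\theta_{zz}+\frac c2\theta\big)\lambda^{-1}+\cdots$. By Lemma \ref{le:W} this series lies in $g\,(\theta_z+\CC\lambda^{-1}\theta)$. So $g_1\theta_z\equiv(\nu+\frac12)\theta_{zz}$, and $(\partial_zg_1)\theta=\partial_z(g_1\theta)-g_1\theta_z\equiv\frac12\theta_{zz}$.
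\end{proof}

\subsection{Rigidity}

By a \emph{linear form} we mean a linear form in the twisted variables whose coefficients do not depend on $z$.

\begin{lemma}\label{le:sections}
Let $w>0$ and let $h$ be a linear form of weight $w$, with $h=0$ if $w\le1$. Let $\eta(z)\in T_w(\theta(z))$ be an entire function such that
\[
\eta(z+\omega_1)=C\eta(z),\qquad\eta(z+\omega_2)=Q^{-1/2}e^{-z}S\big(\eta(z)+h\,\theta(z)\big).
\]
If $w\ne1$, then $\eta=H\theta$ for a linear form $H$. If $w=1$, then $\eta=c\,L_{-1}\theta$ for some $c\in\CC$.
\end{lemma}

\begin{proof}
Write $\eta=\widehat{A\lambda^{-w}}\theta$, where $A(z)\in\lieg_{-w}/\lieu_w(\theta(z))$ is holomorphic. Regard $h$ as an element of $\lieh\cap\lieg_{-w}$. By \eqref{theta-per},
\[
A(z+\omega_1)=\Ad_CA(z),\qquad A(z+\omega_2)=\Ad_SA(z)+h .
\]

\emph{Case $w>1$.} Here $\lieu_w=0$. The coefficient of $x_\alpha$ in $A$ is a bounded entire function, hence a constant, and it vanishes by Lemma \ref{le:grading} c). The component of $A$ in $\lieh$ is affine with period $\omega_1$, hence constant. So $\eta=H\theta$.

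In the other cases $A$ is a section of a vector bundle $\mathcal N_w$ on $\CC/\Lambda$, with fibres $\lieg_{-w}/\lieu_w(\theta(z))$. Consider the covering $\CC/l\Lambda\to\CC/\Lambda$, which has degree $l^2$. On $\CC/l\Lambda$ let $\mathcal R$ be the bundle with fibres $\CC^l/\CC\theta(z)$. It has rank $l-1$ and degree $l$. Its dual is the kernel of the evaluation map of a line bundle of degree $l\ge3$. On a curve of genus $p$ such a kernel is stable when the degree is at least $2p+1$ \cite{EL}. So $\mathcal R$ is stable.

\emph{Case $w=j/l<1$.} By Lemma \ref{le:v} b), the pullback of $\mathcal N_w$ is $M_j\otimes\bigwedge^k\mathcal R$. Hence $\mathcal N_w$ is semistable of positive degree, and by Riemann--Roch
\[
h^0(\mathcal N_w)=\deg\mathcal N_w=\frac{\dim M_j}{l^2}\binom{l-1}{k}\frac{kl}{l-1}=\frac{\dim M_j}{l}\binom{l-2}{j-1}.
\]
By Lemma \ref{le:grading} d), for $l=3,4,6$ these numbers are $(3,3)$, $(2,3,2)$ and $(1,2,2,2,1)$. They are exactly the numbers of twisted variables of weight $j/l$. So the sections $H\theta$ exhaust $H^0(\mathcal N_w)$.

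\emph{Case $w=1$.} The component of $A$ in $\lies^\perp$ vanishes as in the first case, because elements of $\lieg_0$ have no component in $\lieh$. So $A\in\lies/\lieu_1(\theta)$. The vector $A\theta\in\CC^l$ is well defined, entire, and satisfies \eqref{theta-per}. Hence it is a constant multiple of $\theta$. By Lemma \ref{le:v} c), $L_{-1}\theta$ corresponds to the section $\rho$, and $\rho\theta=(1-1/l)\theta$. After subtracting a constant multiple of this section we may assume that $A\theta=0$. Then $A$ induces a traceless endomorphism of $\mathcal R$, which is zero by stability. So $A\in\lieu_1(\theta)$, that is, $\eta=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every admissible family is equal to $e^{cL_{-1}}Z^{\rm ell}$ for some $c\in\CC$.
\end{proposition}

\begin{proof}
Each $e^{cL_{-1}}Z^{\rm ell}$ is admissible, by \eqref{shift} and Proposition \ref{prop:explicit}. Let $Z$ be any admissible family. We construct, by induction on the weight, a number $c$ and a possibly infinite linear form $H$ with $e^{-H}Z=e^{cL_{-1}}Z^{\rm ell}$.

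For any $H$ the family $Z^H=e^{-H}Z$ satisfies the Kac--Wakimoto equation, because multiplication by $H$ is the action of a loop. It satisfies the first relation in \eqref{adm}. The second relation becomes
\begin{equation}\label{twisted}
e^{L_{-1}}Z^H(z+\omega_2)=e^h\,Q^{-1/2}e^{-z}SZ^H(z),\qquad h=H-e^{\ad L_{-1}}H .
\end{equation}
Here $h$ is a linear form, and all its components have weight greater than $1$.

Suppose that $Z^H-e^{cL_{-1}}Z^{\rm ell}$ has lowest term $\eta$, of weight $w>0$. By Lemma \ref{le:cas} c), $\eta(z)\in T_w(\theta(z))$. Compare \eqref{twisted} with \eqref{adm} for $e^{cL_{-1}}Z^{\rm ell}$. We find that $h$ has no components of weight less than $w$, and that $\eta$ and the weight $w$ component of $h$ satisfy the hypotheses of Lemma \ref{le:sections}. So $\eta$ can be removed by adding a term of weight $w$ to $H$ if $w\ne1$, or by changing $c$ if $w=1$.

In the limit $Z^H=e^{cL_{-1}}Z^{\rm ell}$ is admissible, so $h=0$. The lowest component of $H$ then commutes with $L_{-1}$. Since $[L_{-1},t_{k,j,p}]=t_{k+1,j,p}$, we conclude that $H=0$.
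\end{proof}

\section{The total descendant potential}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:unique} and \ref{thm:formula} a)}

Let $F\in\mathcal F$ satisfy the HQEs and \eqref{string}, with $F(0)=1$. By Theorem \ref{thm:M}, one such series is $\D^\circ/\D(0)$. By Lemma \ref{le:adm}, Proposition \ref{prop:rigid} and \eqref{shift}, we have $\widetilde F^\flat=\widehat f\,\theta$, where $f=g^{[c]}$ for some $c\in\CC$. Put $B=\log f$. By Propositions \ref{prop:transform} and \ref{prop:orbit},
\begin{equation}\label{F}
\widetilde F=e^{\mathbf G(B,\kappa)}\,\theta
\end{equation}
for some $\kappa\in\lambda^{-2}\mathcal O(\DD)[[\lambda^{-1}]]$. We compute in two ways the value $\beta(\lambda)\widetilde F|_0$, where $|_0$ means that the twisted variables and the $z_k$ $(k\ge1)$ are set to zero.

Let $\varphi_k(x)$ be the coefficient of the monomial $z_k$ in $F$, and put $\varphi_0=x$. Equation \eqref{string} gives $\partial_x\varphi_k=k\varphi_{k-1}$ for $k\ge1$. Hence
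\[
u^{-1}+\sum_{k\ge0}\varphi_k(x)\frac{u^k}{k!}=e^{xu}\,\mathsf p(u),\qquad
\mathsf p(u):=u^{-1}+\sum_{k\ge1}\varphi_k(0)\frac{u^k}{k!}.
\]
The theta transform of $e^{xu}$ is $\theta(z+u)$. So $\beta(\lambda)\widetilde F|_0$ is the right side of \eqref{kappa}.

Next, let $k\geq1$ and let $\gamma$ be defined by \eqref{Ygamma} with $B$ in place of $Y$. By \eqref{comm}, at $z_1=z_2=\dots=0$ we have
\[
\partial_{z_k}e^{\mathbf G(B,0)}=e^{\widehat B}\int_0^1e^{-r\widehat B}\,\widehat{\lambda^kB_z}\,e^{r\widehat B}\,dr
=e^{\widehat B}\Big(\widehat{\lambda^kf^{-1}f_z}-\Res\lambda^k\gamma\,d\lambda\Big).
\]
Apply this to $\theta$ and project to $V_0$. Only the zero mode of the loop $\lambda^kf^{-1}f_z$ survives. Summing over $k$ in \eqref{F}, and adding the term with $k=0$, we obtain
\[
\beta(\lambda)\widetilde F|_0=\lambda^{-1}f^{-1}\partial_z(f\theta)+(\kappa_z-\gamma)\,\theta .
\]
Thus \eqref{kappa} holds with $f$ in place of $g$.

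We have $f=1+(g_1+c\rho)\lambda^{-1}+\cdots$, where $\rho=\theta\theta^*-1/l$. Modulo $\CC\theta$, the coefficient of $\lambda^{-2}$ in \eqref{kappa} reads
\[
(\partial_zg_1)\,\theta+c\,\theta_z\equiv\tfrac12\theta_{zz}.
\]
Since $\theta$ and $\theta_z$ are independent, Lemma \ref{le:g1} gives $c=0$. So $f=g$ and $B=Y$, and $\mathsf p,\kappa$ satisfy \eqref{kappa} itself.

As explained after Theorem \ref{thm:formula}, equation \eqref{kappa} determines $\mathsf p$ and $\kappa_z$. The operator $\mathbf G(Y,\kappa)$ depends on $\kappa$ only through $\kappa_z$. So \eqref{F} determines $\widetilde F$, and $F=\D^\circ/\D(0)$. This proves Theorem \ref{thm:unique}. It also identifies $\mathsf p$ with the one-point series, and together with Proposition \ref{prop:explicit} it proves Theorem \ref{thm:formula} a). \qed

\subsection{Proof of Theorem \ref{thm:formula} b)}

By \eqref{F}, formula \eqref{main} holds when $t_{k,0,0}=0$ for all $k\ge1$. To restore these variables we use the Virasoro constraints. They hold for $\PP^1_a$ by the theorems of Givental and Teleman \cite{Gi,Te}, since its quantum cohomology is generically semisimple (see also \cite{HJ}). As the first Chern class vanishes, they read
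\[
(\mathsf v_m+L_m)\,\D=0,\qquad m\ge0,
\]
where
\[
\mathsf v_m=\sum_{k\geq1}(k)_{m+1}(t_{k,0,0}-\delta_{k1})\frac{\partial}{\partial t_{k+m,0,0}}+\sum_{k\ge0}(k+1)_{m+1}\,t_{k,0,1}\frac{\partial}{\partial t_{k+m,0,1}} .
\]
These operators do not involve $x$, so they also annihilate $\widetilde\D$. Apart from the term $-(m+1)!\,\partial/\partial t_{m+1,0,0}$, they preserve the degree in the variables $t_{k,0,0}$ $(k\ge1)$. So a solution is determined by its restriction to the locus where these variables vanish. It remains to check that the right side of \eqref{main} is a solution.

The derivation $\mathsf v_m$ is an infinitesimal change of the parameter $\lambda$:
\[
\mathsf v_m\,z(\lambda)=\lambda^{m+1}\dot z(\lambda),\qquad\mathsf v_m\,s(\lambda)=\lambda^{m+1}\dot s(\lambda).
\]
It changes $\kappa(z(\lambda),s(\lambda))\,\dot s(\lambda)$ by a total derivative, so it annihilates the residue of this series. For the loop $B(\lambda)=Y(z(\lambda),s(\lambda))$ we have $[\mathsf v_m,\widehat B]=\widehat{\lambda^{m+1}\dot B}$, while \eqref{comm} gives $[L_m,\widehat B]=-\widehat{\lambda^{m+1}\dot B}$. So $\mathsf v_m+L_m$ commutes with the exponential in \eqref{main}. Finally,
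\[
L_m\theta=\delta_{m0}\tfrac N{24}\,\theta,\qquad\mathsf v_m(1-t_{1,0,0})=\delta_{m0}\,(1-t_{1,0,0}),
\]
so $\mathsf v_m+L_m$ annihilates $(1-t_{1,0,0})^{-N/24}\theta$. \qed

\subsection{Linear constraints}

Formula \eqref{main} involves only the currents of $\lies$. The other two factors of $\lieg_0$ therefore give linear differential equations for the potential, with coefficients that do not depend on $Q$.

\begin{corollary}
For all $A\in\lies^\perp\cong\liesl_{a_1}\oplus\liesl_{a_2}$ and $v\in\CC^l$, the series $J_A(\lambda)(v\otimes\D)$ is regular.
\end{corollary}

\begin{proof}
For $n\ge0$ the operator $\widehat{A\lambda^n}$ commutes with the currents of $\lies$ and annihilates $V_0$. By \eqref{main} it annihilates $\widetilde\D$, and hence each Fourier coefficient $v_m\otimes\D|_{x=m}$. Since the coefficients of $\D$ are polynomials in $x$, it annihilates $v_r\otimes\D$ for every $r$.
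\end{proof}

\end{document}
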